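# On Maximizing Explicit Sums of Submodular Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study unconstrained maximization of a function given as a sum of non-negative submodular terms, each depending on at most $r$ elements. With only a value oracle for the sum, the optimal approximation factor is $1/2$. Austrin [Aus10] asked for the optimal factor when the terms are explicit. It was known to lie between $1/2$ and $0.695$, the upper bound assuming the Unique Games Conjecture.

We show that explicit terms allow one to beat $1/2$ for every $r$. A semidefinite program gives a $\big(\frac12+\Omega((\log\log r)^{-3})\big)$-approximation in time polynomial in the input length. We also lower the Unique Games hardness to $2/3+\epsilon$. This bound holds for symmetric terms as well, where the previous bound was $0.739$.

Finally, we show that our algorithm needs each term to be submodular. If only the sum is submodular, then the optimal factor for arity $r$ is $\frac12+r^{-\Omega(1)}$, assuming that planted noisy XOR is hard.

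## 1 Introduction

**Submodularity.** Cut functions, coverage functions and matroid rank functions all have diminishing returns, and so does any sum of them. Many objectives arise in this form, as a long list of submodular terms that each involve a few elements.

**Submodular Maximization.** In unconstrained submodular maximization (`USM`), we seek a set maximizing a non-negative submodular function $f$. Feige, Mirrokni and Vondrák [FMV11] proved that a $(1/2+\epsilon)$-approximation takes exponentially many value queries. The double greedy algorithm of Buchbinder et al. [BFNS12] attains $1/2$.

Vondrák's symmetry gap [Von13] generalizes this lower bound. It underlies the hardness results for matroid and cardinality constraints [GV11, Qi22, FK26, AL26] and for sums of a submodular and a linear function [BF22, Qi22]. All of these results hide the structure of $f$ from the algorithm.

**Explicit Objectives.** Seeing that structure can help. The cut function of a given graph can be maximized within $0.878$ [GW95]. Qi [Qi22] used linear programming to improve on the oracle bounds for a cut function plus a linear function. That paper also asks whether techniques other than the symmetry gap can yield inapproximability results. The general explicit problem is the following.

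**Definition 1.1 (`ExplicitUSM`$(r)$).** The input consists of sets $C_1,\dots,C_m\subseteq\mathcal N$ of size at most $r$ and, for each $i$, the table of values of a submodular function $h_i:2^{C_i}\to\mathbb Q_{\ge0}$. The goal is to maximize $f(S)=\sum_i h_i(S\cap C_i)$ over all $S\subseteq\mathcal N$.

Feige et al. [FMV11] proved that this problem is NP-hard to approximate within $3/4+\epsilon$, and within $5/6+\epsilon$ for symmetric functions. Austrin [Aus10] obtained $0.695$ and $0.739$ under the Unique Games Conjecture (UGC) and left the exact approximability open. To our knowledge these bounds have not been improved since, and no algorithm was known to beat $1/2$ for general $r$.

Dobzinski and Vondrák [DV12] showed that $1/2$ is optimal for functions described by circuits, unless $\mathrm{NP}=\mathrm{RP}$. We also consider a model between theirs and Definition 1.1.

**Definition 1.2 (`PolynomialUSM`$(r)$).** The input is a multilinear polynomial $f$ of degree at most $r$, promised to be non-negative and submodular on $\{0,1\}^{\mathcal N}$. The goal is to maximize $f$.

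## 2 Our Contributions

We improve both bounds for `ExplicitUSM`. Under an average-case assumption, we also determine the limiting factor for `PolynomialUSM`.

**Organization of the Paper.** Section 3 collects notation and standard facts. Sections 4, 5 and 6 each prove one of the theorems below. Section 7 lists open problems, and Appendix A credits the techniques we build on.

### Section 4: Approximation Algorithm

**Theorem 4.1.** *There are an absolute constant $c>0$ and a randomized algorithm, running in time polynomial in the input length, that achieves a $\big(\frac12+\frac{c}{(\ln\ln r)^3}\big)$-approximation for `ExplicitUSM`$(r)$ for every $r\ge16$.*

Thus $1/2$ is not the optimal factor for any fixed arity. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, a proof of $(1/2+\epsilon)$-hardness would need terms of arity $\exp(\exp(\Omega(\epsilon^{-1/3})))$.

The proof has three steps.

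1. Trevisan's rounding for directed cuts recovers half of the relaxed value of *every* non-negative submodular term.
2. If it recovers little more than half, then the term's multilinear extension is nearly quadratic around the rounded point. The error does not depend on $r$.
3. A nearly quadratic term gains from a correlated Gaussian perturbation. We show this by passing from one sample of the local distribution to about $\log r$ samples, in $O(\log\log r)$ steps.

### Section 5: Inapproximability

**Theorem 5.1.** *Assume the UGC. For every $\epsilon>0$ there is an $r$ such that `ExplicitUSM`$(r)$ is NP-hard to approximate within $2/3+\epsilon$, even when every term is symmetric.*

A proof of the UGC was recently announced [Ope26]. With it, Theorem 5.1 needs no assumption.

Our term is a cut function plus a minimum cut over auxiliary variables. The second part is large on the intended solutions. On the solutions that Gaussian rounding can produce, it loses at least as much as the first part gains.

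### Section 6: Submodular Polynomials

**Theorem 6.1.** *If planted noisy $k$-XOR is hard (Assumption 6.2), then `PolynomialUSM`$(r)$ has no polynomial-time $\big(\frac12+O(r^{-1/k})\big)$-approximation, for a suitable implied constant and all large $r$.*

Under this assumption, double greedy is optimal for explicit polynomials as the degree grows. For large $r$, Theorems 4.1 and 6.1 then separate the two models.

We do not fully answer Austrin's question. The advantage in Theorem 4.1 tends to zero with $r$, and we do not know whether it must.

## 3 Preliminaries

**Set Functions.** A function $h:2^U\to\mathbb R$ is *submodular* if $h(S)+h(T)\ge h(S\cup T)+h(S\cap T)$ for all $S,T$. It is *symmetric* if $h(S)=h(U\setminus S)$ for all $S$. Submodularity is preserved by taking non-negative combinations, by identifying variables, and by minimizing over some of the variables. A function on $\mathbb R^U$ is submodular if the same inequality holds with coordinatewise maximum and minimum.

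**Multilinear Extensions.** For $x\in[0,1]^U$, let $\mathtt R(x)$ contain each $u$ independently with probability $x_u$. The multilinear extension of $h$ is $H(x)=\mathbb E\,h(\mathtt R(x))$. Inequalities between vectors are coordinatewise, and a scalar used as a vector means the constant vector.

**Lemma 3.1.** *Let $h$ be non-negative and submodular.*

1. *If $x\le y$, then $\nabla H(x)\ge\nabla H(y)$. Hence $H$ is concave on every segment whose direction is non-negative or non-positive.*
2. *If $x\ge\frac14$, then $\sum_u(\partial_uH(x))_+\le4H(x)$. If $x\le\frac34$, then $\sum_u(-\partial_uH(x))_+\le4H(x)$.*
3. *$H(t\mathbf 1_S+(1-t)x)\ge t^2h(S)$ for all $x\in[0,1]^U$ and $t\in[0,1]$.*

*Proof.* Part 1 is standard. For part 2, let $P=\{u:\partial_uH(x)>0\}$. Concavity gives $0\le H(x-\frac14\mathbf 1_P)\le H(x)-\frac14\sum_{u\in P}\partial_uH(x)$. The second claim is analogous. For part 3, start at $\mathbf 1_S$, move the coordinates in $S$, and then move the others. By concavity and non-negativity, each move keeps a fraction $t$ of the value. ∎

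**Gaussians.** We use the following form of Slepian's inequality [Mül01].

**Lemma 3.2.** *Let $\Lambda:\mathbb R^U\to\mathbb R$ be bounded, Lipschitz and submodular. Let $X,Y$ be centered Gaussian vectors with equal variances and $\operatorname{Cov}X\le\operatorname{Cov}Y$ entrywise. Then $\mathbb E\Lambda(X)\ge\mathbb E\Lambda(Y)$.*

*Proof.* After mollifying, we may assume that $\Lambda$ is smooth with $\partial_u\partial_v\Lambda\le0$ for $u\ne v$. Take $X,Y$ independent and let $Z_t=\sqrt{1-t}\,X+\sqrt t\,Y$. Then
$$\tfrac d{dt}\mathbb E\Lambda(Z_t)=\tfrac12\sum_{u\neq v}(\operatorname{Cov}Y-\operatorname{Cov}X)_{uv}\,\mathbb E\,\partial_u\partial_v\Lambda(Z_t)\le0.\qquad∎$$

**Boolean Functions.** For $A:\{\pm1\}^K\to[-1,1]$, let $\operatorname{Inf}_i^{\le D}(A)=\sum_{T\ni i,\,|T|\le D}\hat A(T)^2$. These influences are convex in $A$, are at most $1$, and sum to at most $D$. We write $\mathrm T_{1-\nu}$ for the operator that resamples each coordinate with probability $\nu$. Bonami's lemma states that $\mathbb EP^4\le9^D(\mathbb EP^2)^2$ for every $P$ of degree at most $D$. See [O'D14].

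**Unique Games.** An instance is a bipartite graph with a permutation $\pi_{vw}$ of $[K]$ on each edge. A labeling $\mathcal L$ satisfies the edge $vw$ if $\pi_{vw}(\mathcal L(v))=\mathcal L(w)$. The UGC [Kho02] asserts that for every $\eta>0$ there is a $K$ for which the following is NP-hard: distinguish instances in which a $1-\eta$ fraction of the edges can be satisfied from those in which at most an $\eta$ fraction can.

## 4 Approximation Algorithm

In this section we prove Theorem 4.1. All constants hidden by $O(\cdot)$ are absolute.

### 4.1 The Algorithm

We use the basic semidefinite relaxation. Its variables are a vector $p$, a symmetric matrix $X$, and a distribution $\mu_i$ on $2^{C_i}$ for each term:
$$\max\ \sum_i\mathbb E_{S\sim\mu_i}h_i(S)\quad\text{s.t.}\quad
\begin{cases}\Pr_{\mu_i}[u\in S]=p_u,\quad \Pr_{\mu_i}[u,v\in S]=X_{uv}&\text{for all } i\text{ and }u,v\in C_i,\\ \Sigma:=X-pp^{\top}\succeq0.\end{cases}$$
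We may assume that every element lies in some $C_i$. The feasible region is then bounded, and the uniform distributions give a strictly feasible point. So the ellipsoid method finds a feasible solution of value at least $(1-\epsilon)\max_Sf(S)$ in time polynomial in the input length and $\log(1/\epsilon)$.

Let $c_0>0$ be a small absolute constant, and set
$$L=\ln\ln r,\qquad \delta=c_0L^{-5/4},\qquad \sigma^2=\frac1{2048\ln(1/\delta)}.$$
Let $\varphi$ clip each coordinate of a vector to $[-\frac1{16},\frac1{16}]$. The algorithm is as follows.

1. Solve the relaxation and put $z=\frac14+\frac p2$.
2. With probability $1-\delta^2$, return $\mathtt R(z)$.
3. Otherwise, sample $G\sim N(0,\Sigma)$ and return $\mathtt R(z+\varphi(\sigma G))$.

We analyze each term separately.

**Lemma 4.2.** *Let $h:2^U\to\mathbb R_{\ge0}$ be submodular, with $|U|\le r$. Let $S$ be a random subset of $U$ with $\mathbb E\,h(S)=1$. Let $p$ and $\Sigma$ be the mean and covariance of $\mathbf 1_S$, let $z=\frac14+\frac p2$, and let $G\sim N(0,\Sigma)$. Then:*

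1. *$H(z)\ge\frac12$.*
2. *If $H(z)\le\frac12+\delta^2$, then $\mathbb E\,H(z+\varphi(\sigma G))\ge H(z)+\sigma^2/20$.*

*Proof of Theorem 4.1.* Consider a term with positive relaxed value, and scale that value to $1$. If $H(z)>\frac12+\delta^2$, then the term contributes at least $(1-\delta^2)(\frac12+\delta^2)\ge\frac12+\frac{\delta^2}4$ in expectation. Otherwise, by Lemma 4.2, it contributes at least $\frac12+\frac{\delta^2\sigma^2}{20}$.

Finally, $\delta^2\sigma^2=\Omega\big(L^{-5/2}/(1+\ln L)\big)=\Omega(L^{-3})$. The errors from solving the relaxation and from sampling to finite precision can be absorbed into $c$. ∎

The same algorithm applies to the regularized problem of [BF22, Qi22], in which a linear function $\ell$ is added to $f$.

**Corollary 4.3.** *Let $\alpha_r$ be the factor in Theorem 4.1. Given an instance $f$ of `ExplicitUSM`$(r)$ and a non-negative linear function $\ell$, we can find in polynomial time a random set $T$ with*
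$$\mathbb E[f(T)+\ell(T)]\ge(1-\epsilon)\max_S\big[\alpha_rf(S)+\tfrac34\ell(S)\big].$$

*Proof.* Since $\varphi(\sigma G)$ has mean zero, $\mathbb E\,\ell(T)=\frac14\ell(\mathcal N)+\frac12\sum_u\ell_up_u$. Maximize this quantity plus $\alpha_r\sum_i\mathbb E_{\mu_i}h_i$ over the relaxation, and use $\ell(\mathcal N)\ge\ell(S)$. ∎

The rest of this section proves Lemma 4.2.

### 4.2 A Double Greedy Identity

Put $\lambda=2p-1$, so that $z=\frac12+\frac\lambda4\in[\frac14,\frac34]^U$. We center $H$ at $z$ by defining
$$F(y)=H(z+y)-H(z)-\langle\nabla H(z),y\rangle,\qquad g=-\nabla F.$$
Then $F(0)=0$ and $g(0)=0$, and $y\le y'$ implies $g(y)\le g(y')$. In particular, $F(y)\le0$ whenever $y\ge0$ or $y\le0$.

Write $[x|w]$ for the vector that equals $x$ on $S$ and $w$ outside $S$. For $t\in[0,1]$, define
$$a_t=t(1-z),\qquad b_t=-tz,\qquad o_t=[a_t|b_t]=t(\mathbf 1_S-z),$$
$$\Psi(t)=H(z+a_t)+H(z+b_t)+2\,\mathbb E\,H(z+o_t).$$
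Since $a_t+b_t+2\,\mathbb E\,o_t=0$, the linear parts cancel, and
$$\Psi(t)-\Psi(0)=F(a_t)+F(b_t)+2\,\mathbb E\,F(o_t).\tag{4.1}$$

The following two quantities are non-negative:
$$d(t)=g(a_t)-g(b_t),\qquad \rho_t(S)=\sum_{u\in S}\big(g_u(o_t)-g_u(b_t)\big)+\sum_{u\notin S}\big(g_u(a_t)-g_u(o_t)\big).$$
The vector $d(t)$ is non-decreasing in $t$, and $|g_u(y)|\le d_u(t)$ whenever $b_t\le y\le a_t$.

The setup has a *mirror symmetry*. Replacing $h$ by $h(U\setminus\cdot)$ and $S$ by $U\setminus S$ sends $z$ to $1-z$ and $y$ to $-y$. It exchanges the roles of $a_t$ and $b_t$ and preserves $\rho_t$.

**Lemma 4.4.** $-\Psi'(t)\ge\frac14\sum_u\lambda_u^2d_u(t)+\frac12\,\mathbb E\,\rho_t(S)$.

*Proof.* Differentiating (4.1) gives
$$-\Psi'(t)=\langle1-z,g(a_t)\rangle-\langle z,g(b_t)\rangle+2\,\mathbb E\Big[\sum_{u\in S}(1-z_u)g_u(o_t)-\sum_{u\notin S}z_ug_u(o_t)\Big].$$
Add and subtract $g_u(b_t)$ in the first sum and $g_u(a_t)$ in the second. A direct computation shows that
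$$(1-z_u)-2(1-p_u)z_u=z_u-2p_u(1-z_u)=\lambda_u^2/4.$$
Therefore
$$-\Psi'(t)=\tfrac14\sum_u\lambda_u^2d_u(t)+2\,\mathbb E\Big[\sum_{u\in S}(1-z_u)\big(g_u(o_t)-g_u(b_t)\big)+\sum_{u\notin S}z_u\big(g_u(a_t)-g_u(o_t)\big)\Big].$$
All the weights $z_u$ and $1-z_u$ are at least $\frac14$. ∎

Hence $4H(z)=\Psi(0)\ge\Psi(1)=h(\emptyset)+h(U)+2\ge2$. This proves part 1 of Lemma 4.2.

**From now on, assume $H(z)\le\frac12+\delta^2$.** Then Lemma 4.4 gives
$$0\le\Psi(0)-\Psi(t)\le4\delta^2,\qquad\int_0^1\sum_u\lambda_u^2d_u(t)\,dt\le16\delta^2,\qquad\int_0^1\mathbb E\rho_t\,dt\le8\delta^2.\tag{4.2}$$

Let $W(t)=-F(a_t)-F(b_t)\ge0$ and $\eta(t)=H(z+a_t)+H(z+b_t)\ge0$. By the definition of $F$,
$$W(t)=2H(z)-\eta(t)-\tfrac t2\langle\nabla H(z),\lambda\rangle.\tag{4.3}$$
Lemma 3.1(2) gives $\|\nabla H(z)\|_1\le8H(z)$, so $W(1)\le6H(z)\le4$. Also,
$$W'(t)=\langle1-z,g(a_t)\rangle-\langle z,g(b_t)\rangle\ge\tfrac14\|d(t)\|_1,$$
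so $\int_0^1\|d(t)\|_1\,dt\le16$.

Put $B(t)=\sum_u|\lambda_u|d_u(t)$ and $t_*=0.95$. By (4.2), Cauchy–Schwarz and the monotonicity of $d$,
$$\int_0^1B(t)\,dt\le16\delta,\qquad\|d(t_*)\|_1\le320,\qquad B(t_*)\le320\,\delta,\qquad\sum_u\lambda_u^2d_u(t_*)\le320\,\delta^2.\tag{4.4}$$

We need one more estimate. If $b_t\le w\le a_t$, then the segment from $[a_t|w]$ to $a_t$ lies between $o_t$ and $a_t$. Integrating $g$ along this segment yields
$$0\le F(a_t)+\sum_{u\notin S}g_u(a_t)(a_t-w)_u-F([a_t|w])\le t\,\rho_t(S).\tag{4.5}$$

### 4.3 Nearly Tight Terms Are Nearly Quadratic

We first show that $F$ grows quadratically in the direction of $S$.

**Lemma 4.5.** *For $0\le s\le t_*$, we have $\mathbb E\,F(o_s)\ge s^2/5-O(\delta)$.*

*Proof.* We begin with a lower bound on $W(t_*)$. By Lemma 3.1(3), $\mathbb E\,H(z+o_{t_*})\ge t_*^2$. Since $\Psi(t_*)\le2+4\delta^2$, we get $\eta(t_*)\le0.195+4\delta^2$.

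If $\partial_uH(z)\ge0$, then $\partial_uH(z)\le(\partial_uH(z+a_{t_*}))_++d_u(t_*)$. Otherwise, $-\partial_uH(z)\le(-\partial_uH(z+b_{t_*}))_++d_u(t_*)$. Lemma 3.1(2) therefore gives $|\langle\nabla H(z),\lambda\rangle|\le4\eta(t_*)+B(t_*)$. By (4.3),
$$W(t_*)\ge1-3\eta(t_*)-\tfrac12B(t_*)\ge0.4-O(\delta).$$

Next, apply (4.5) with $w=0$ and use $F([a_t|0])\le0$. Taking expectations, with $\Pr[u\notin S]=(1-\lambda_u)/2$, gives
$$F(a_t)+\tfrac12\langle g(a_t),a_t\rangle\le t\,\mathbb E\rho_t+\tfrac t2\sum_u|\lambda_u|\,|g_u(a_t)|.$$
Adding the mirror inequality gives $\frac t2W'(t)-W(t)\le2t\,\mathbb E\rho_t+\frac t2B(t)$. Equivalently,
$$\big(W(t)/t^2\big)'\le\big(4\,\mathbb E\rho_t+B(t)\big)/t^2.$$
Integrate from $s$ to $t_*$, using (4.2) and (4.4). This shows that $W(s)\ge s^2W(t_*)-O(\delta)\ge0.4s^2-O(\delta)$. Finally, (4.1) and (4.2) give $\mathbb E\,F(o_s)\ge W(s)/2-2\delta^2$. ∎

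Let $Q(s)=[-s,s]^U$. For any function $\psi$, put $J\psi(x,y)=\psi(x+y)+\psi(x-y)-2\psi(x)$. The next lemma is the main structural step. It says that $g$ is nearly affine in *all* directions, including those unrelated to $S$.

**Lemma 4.6.** *If $x+y$ and $x-y$ lie in $Q(\frac1{16})$, then $\|Jg(x,y)\|_1=O(\delta)$.*

*Proof.* Call a function *$e$-affine* if it is uniformly within $e$ of an affine function. For a smooth concave function $\psi$ on $[0,4]$, put $\Delta\psi=2\psi(2)-\psi(0)-\psi(4)$. Then
$$\Delta\psi=\int_0^2\big(\psi'(\tau)-\psi'(4-\tau)\big)\,d\tau\ge\psi'(1)-\psi'(3)\ge0.\tag{4.6}$$

*Step 0: an error term.* Let $A(S)=-F([a_{t_*}|0])-F([0|b_{t_*}])$. Both summands are non-negative. Put $m=(a_{t_*}+b_{t_*})/2=-t_*\lambda/4$. By concavity,
$$F([a_{t_*}|m])+F([m|b_{t_*}])\ge\tfrac12\big(F(a_{t_*})+F(b_{t_*})+2F(o_{t_*})\big).$$
Replacing $m$ by $0$ changes the left side by at most $B(t_*)/4$. By (4.1), (4.2) and (4.4), we obtain $\mathbb E\,A(S)=O(\delta)$.

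By (4.2), there is an $s\in[0.5,0.55]$ such that the times $t_i=s+i/10$, for $i=0,\dots,4$, satisfy $\sum_i\mathbb E\rho_{t_i}\le160\delta^2$. Write $a^i=a_{t_i}$ and $b^i=b_{t_i}$. Note that $a^i\ge\frac18$, $b^i\le-\frac18$ and $a^3-a^1\ge\frac1{20}$. Define
$$e=e(S)=A(S)+\sum_{i=0}^4\rho_{t_i}(S),\qquad\text{so that}\qquad\mathbb E\,e(S)=O(\delta).$$
By (4.5), each function $w\mapsto F([a^i|w])$ is $e$-affine on $Q(\frac18)$. In Steps 1–3, the set $S$ is fixed.

*Step 1: the coordinates in $S$.* For $w\in Q(\frac18)$, the function $\psi_w(\tau)=F([a_{s+\tau/10}|w])$ is concave on $[0,4]$. The map $w\mapsto\Delta\psi_w$ is non-negative and $O(e)$-affine. Moreover, $\Delta\psi_0\le2A(S)$, because $\psi_0$ takes values in $[-A(S),0]$. Hence
$$\Delta\psi_w\le\Delta\psi_w+\Delta\psi_{-w}\le2\Delta\psi_0+O(e)=O(e).$$
By (4.6) and $1-z\ge\frac14$, it follows that $\sum_{u\in S}\big(g_u([a^3|w])-g_u([a^1|w])\big)=O(e)$. Since $g$ is monotone, every $x$ with $a^1\le x\le a^3$ satisfies
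$$F([x|w])=F([a^1|w])-\sum_{u\in S}g_u([a^1|w])\,(x-a^1)_u\pm O(e).\tag{4.7}$$

*Step 2: the coordinates outside $S$.* Fix such an $x$ and put $x'=a^1+a^3-x$. Applying (4.7) to $x$, $x'$ and $a^3$ gives
$$F([x|w])+F([x'|w])=F([a^1|w])+F([a^3|w])\pm O(e).$$
So the left side is $O(e)$-affine in $w\in Q(\frac18)$. Along the constant vectors $w=(\tau-2)/16$, both of its summands are concave in $\tau\in[0,4]$. Therefore each of them has $\Delta=O(e)$. By (4.6),
$$\sum_{u\notin S}\big(g_u([x|\tfrac1{16}])-g_u([x|{-\tfrac1{16}}])\big)=O(e).$$
Since $g$ is monotone, $w\mapsto F([x|w])$ is $O(e)$-affine on $Q(\frac1{16})$.

*Step 3: one-sided bounds on $g$.* For $y\in Q(\frac1{16})$, define
$$\Gamma^S_u(y)=g_u([a^1|y])\ \ (u\in S),\qquad\qquad\Gamma^S_u(y)=g_u([y|b^1])\ \ (u\notin S).$$
By monotonicity, $g_u\le\Gamma_u^S$ for $u\in S$, and $g_u\ge\Gamma_u^S$ for $u\notin S$.

For $P\subseteq S$, apply (4.7) at the point $a^1+\frac1{20}\mathbf 1_P$. Together with Step 2, this shows that $\sum_{u\in P}\Gamma_u^S$ is $O(e)$-affine on $Q(\frac1{16})$. Choose $P$ to be the set on which $J\Gamma^S_u(x,y)$ is positive, and then the set on which it is negative. This gives $\sum_{u\in S}|J\Gamma_u^S(x,y)|=O(e)$.

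We also have $\Gamma^S_u(0)\ge0$ for $u\in S$, and
$$A(S)\ge F([a^1|0])-F([a_{t_*}|0])\ge\tfrac{t_*-t_1}4\sum_{u\in S}\Gamma_u^S(0),$$
where $t_*-t_1\ge0.3$. The mirror argument handles $u\notin S$. Altogether, whenever $x\pm y\in Q(\frac1{16})$,
$$\|J\Gamma^S(x,y)\|_1=O(e(S))\qquad\text{and}\qquad\|\Gamma^S(0)\|_1=O(e(S)).\tag{4.8}$$

*Step 4: two samples.* Let $S'$ be an independent copy of $S$, and put $\bar e=e(S)+e(S')$. For $u\in S\setminus S'$ we have $\Gamma_u^{S'}\le g_u\le\Gamma_u^S$. The total gap
$$D(y)=\sum_{u\in S\setminus S'}\big(\Gamma_u^S(y)-\Gamma_u^{S'}(y)\big)$$
is non-negative. By (4.8), for every $y\in Q(\frac1{16})$,
$$D(y)\le D(y)+D(-y)=2D(0)+JD(0,y)=O(\bar e).$$
Thus $g$ and $\Gamma^S$ differ by $O(\bar e)$ in $\ell_1$ norm on the coordinates in $S\setminus S'$. Using (4.8) again, $\sum_{u\in S\setminus S'}|Jg_u(x,y)|=O(\bar e)$.

Since $\Pr[u\in S\setminus S']=(1-\lambda_u^2)/4$, taking expectations gives
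$$\sum_u(1-\lambda_u^2)\,|Jg_u(x,y)|=O(\delta).$$
Finally, $|Jg_u(x,y)|\le2d_u(t_*)$, so (4.4) gives $\sum_u\lambda_u^2|Jg_u(x,y)|=O(\delta^2)$. Adding the two bounds completes the proof. ∎

**Corollary 4.7.** *Let $\xi=\mathbf 1_S-p$.*

1. *For $x,y\in Q(\frac1{32})$, we have $F(x+y)+F(x-y)=2F(x)+F(y)+F(-y)\pm O(\delta)$.*
2. *For $|s|\le\frac1{16}$, we have $\mathbb E\,F(s\xi)\ge s^2/5-O(\delta)$.*

*Proof.* The gradient of $x\mapsto JF(x,y)$ is $-Jg(x,y)$, and $JF(0,y)=F(y)+F(-y)$. So part 1 follows from Lemma 4.6.

For $s\ge0$ we have $o_s-s\xi=s\lambda/4$, and hence $|F(o_s)-F(s\xi)|\le B(t_*)=O(\delta)$. Lemma 4.5 now gives part 2 for $s\ge0$. For $y\in Q(\frac1{16})$,
$$F(y)-F(-y)=-\int_0^1\langle Jg(0,\tau y),y\rangle\,d\tau=O(\delta),$$
which extends part 2 to $s<0$. ∎

### 4.4 Gaussian Rounding

*Proof of Lemma 4.2(2).* Let $\hat F=F\circ\varphi$, a function on all of $\mathbb R^U$. It is submodular, because $\varphi$ is non-decreasing in each coordinate separately. By (4.4), it is bounded by $20$ in absolute value and satisfies
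$$|\hat F(x)-\hat F(y)|\le\sum_ud_u(t_*)\,|x_u-y_u|,\qquad\|d(t_*)\|_1\le320.\tag{4.9}$$
Since $\varphi(\sigma G)$ has mean zero, it suffices to prove that $\mathbb E\,\hat F(\sigma G)\ge\sigma^2/20$.

Let $\xi_1,\xi_2,\dots$ be independent copies of $\xi$, and let $\gamma_0,\gamma_1,\dots$ be independent standard Gaussians. Put
$$Y_k=\frac\sigma{\sqrt k}\sum_{j=1}^k\gamma_j\xi_j,\qquad E_k=\mathbb E\,\hat F(Y_k).$$

*One sample.* We have $\frac1{16\sigma}=\sqrt{8\ln(1/\delta)}$. So $\Pr[\sigma|\gamma_1|>\frac1{16}]\le\delta^4$ and $\mathbb E\big[\gamma_1^2\,;\,\sigma|\gamma_1|\le\frac1{16}\big]\ge\frac12$. Corollary 4.7(2) therefore gives
$$E_1\ge\sigma^2/10-O(\delta).$$

*From $k$ samples to $4k$.* Call a random vector $X$ *small* if $X$ and $-X$ have the same law and $\mathbb E(|X_u|-\frac1{32})_+\le\delta$ for every $u$. Let $X$ and $Y$ be independent and small. Clip them to $Q(\frac1{32})$ and apply Corollary 4.7(1), first to the pair $(X,Y)$ and then to $(X,X)$. By (4.9), the clipping changes each expectation by $O(\delta)$. We obtain
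$$\mathbb E\hat F(X+Y)=\mathbb E\hat F(X)+\mathbb E\hat F(Y)\pm O(\delta),\qquad\mathbb E\hat F(2X)=4\,\mathbb E\hat F(X)\pm O(\delta).$$

The vector $Y_{4k}$ is a sum of four independent copies of $Y_k/2$. Conditioned on the $\xi_j$, each coordinate of each partial sum is a centered Gaussian of variance at most $\sigma^2$. Since $\mathbb E(\sigma|\gamma_1|-\frac1{32})_+\le e^{-1/(2048\sigma^2)}=\delta$, all these partial sums are small. Therefore
$$E_{4k}=4\,\mathbb E\hat F(Y_k/2)\pm O(\delta)=E_k\pm O(\delta).$$
Let $k$ be the least power of $4$ with $k\ge2\delta^{-4}\ln(2r^2)$. Reaching $k$ takes $O(L+\ln(1/\delta))$ steps, so
$$E_k\ge\sigma^2/10-O\big(\delta(L+\ln(1/\delta))\big).$$

*From $k$ samples to $G$.* Let $\hat\Sigma=\frac1k\sum_{j\le k}\xi_j\xi_j^\top$ and $\theta=\max_{u,v}|\hat\Sigma_{uv}-\Sigma_{uv}|$. The entries of $\xi_j\xi_j^\top$ lie in $[-1,1]$. Hoeffding's lemma thus gives $\mathbb E\theta\le\sqrt{2\ln(2r^2)/k}\le\delta^2$.

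Condition on $\xi_1,\dots,\xi_k$, so that $Y_k\sim N(0,\sigma^2\hat\Sigma)$. Let $Z$ be independent of $G$, with independent centered Gaussian coordinates of variance $\sigma^2(\hat\Sigma_{uu}+\theta-\Sigma_{uu})\in[0,2\theta\sigma^2]$. The Gaussian vectors
$$\sigma G+Z\qquad\text{and}\qquad Y_k+\sigma\sqrt\theta\,\gamma_0\mathbf 1$$
have equal variances, and the covariance of the second is entrywise at least that of the first. By Lemma 3.2 and (4.9),
$$\mathbb E\hat F(\sigma G)\ge\mathbb E\big[\hat F(Y_k)\mid\xi_1,\dots,\xi_k\big]-O(\sqrt\theta).$$
Averaging over the $\xi_j$ gives $\mathbb E\hat F(\sigma G)\ge\sigma^2/10-O\big(\delta(L+\ln(1/\delta))\big)$.

With $\delta=c_0L^{-5/4}$, the product $\delta(L+\ln(1/\delta))\ln(1/\delta)$ tends to $0$ as $c_0\to0$, uniformly in $L\ge1$. For small enough $c_0$, the error is therefore at most $\sigma^2/20$. ∎

## 5 Inapproximability

In this section we prove Theorem 5.1. We identify sets with $\pm1$ vectors.

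### 5.1 The Term

Let $\Omega=\{\pm1\}^M$, and let $u^j$ denote $u\in\Omega$ with coordinate $j$ flipped. For $b:\Omega\to\{\pm1\}$, let $\partial b$ be the fraction of points $u$ for which $b$ is not constant on $\{u,u^1,\dots,u^M\}$. For $x:\Omega\to[-1,1]$, define
$$\hat h(x)=\frac{1-\mathbb E_u[x(u)x(-u)]}2+\frac12\min_{b:\Omega\to\{\pm1\}}\Big(1-\mathbb E_u[x(u)b(u)]+\partial b\Big).$$
Then $0\le\hat h\le\frac32$, as one sees by taking $b$ constant for the upper bound. Also, $|\hat h(x)-\hat h(x')|\le\frac32\mathbb E_u|x(u)-x'(u)|$.

Our term has ground set $\Omega\times[n]$. For $a\in\{\pm1\}^{\Omega\times[n]}$, let $\bar a(u)=\frac1n\sum_ca(u,c)$, and put $h(a)=\hat h(\bar a)$.

**Lemma 5.2.** *The function $h$ is non-negative, symmetric and submodular.*

*Proof.* For symmetry, negate both $a$ and $b$. The first summand is a positive multiple of the cut function of the graph joining every $(u,c)$ to every $(-u,c')$. The expression being minimized is a non-negative combination of edge cuts and hyperedge cuts in the variables $(a,b)$. It is therefore submodular, and so is its minimum over $b$. ∎

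**Lemma 5.3.** *The function $\hat h$ has the following properties.*

1. *If $x(u)=\pm u_j$, then $\hat h(x)=\frac32$.*
2. *For $y:\Omega\to\mathbb R$, let $\omega(y)=\mathbb E_u\max_j|y(u)-y(u^j)|$. Then, for all $x$ and $y$,*
$$\hat h(x)\le1+\mathbb E_u|x(u)-y(u)|+2\sqrt{\omega(y)}.$$

*Proof.* In part 1, the first summand equals $1$. For every $b$, we have $|\mathbb E_u[u_jb(u)]|\le\Pr_u[b(u)\ne b(u^j)]\le\partial b$. So the minimum is at least $1$.

For part 2, fix $\theta_0>0$. Take $b=\operatorname{sign}(y-\theta)$, with $\theta$ uniform in $[-\theta_0,\theta_0]$. If $x(u)b(u)<0$, then $|x(u)|\le|x(u)-y(u)|+\theta_0$. Hence, pointwise,
$$xb\ge|x|-2|x-y|-2\theta_0.$$
The values of $y$ on $\{u,u^1,\dots,u^M\}$ lie in an interval of length $2\max_j|y(u)-y(u^j)|$. Therefore $\mathbb E_\theta\,\partial b\le\omega(y)/\theta_0$.

The first summand of $\hat h$ is at most $(1+\mathbb E|x|)/2$. When we add the two summands, the terms $\mathbb E|x|$ cancel, leaving
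$$\hat h(x)\le1+\mathbb E|x-y|+\theta_0+\frac{\omega(y)}{2\theta_0}.$$
Let $\theta_0$ tend to $\sqrt{\omega(y)}$. ∎

### 5.2 The Reduction

*Proof of Theorem 5.1.* Take a Unique Games instance with label set $[K]$. The new ground set consists of the pairs $(w,q)$, where $w$ is a right vertex and $q\in\{\pm1\}^K$. A solution is thus a family of functions $A_w:\{\pm1\}^K\to\{\pm1\}$. For an edge $vw$, put $A_{vw}(q)=A_w(q')$, where $q'_{\pi_{vw}(i)}=q_i$.

The objective is $f=\mathbb E\,h(a)$, where $a$ is generated as follows.

1. Let $v$ be the left endpoint of a random edge.
2. Choose $j_i\in[M]$ and $s_i\in\{\pm1\}$ uniformly and independently for each $i\in[K]$. Put $q(u)=(s_iu_{j_i})_{i\in[K]}$.
3. Independently for each $(u,c)\in\Omega\times[n]$, choose a random edge $vw$ at $v$. Obtain $\tilde q$ from $q(u)$ by resampling each coordinate with probability $\nu$. Set $a(u,c)=A_{vw}(\tilde q)$.

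For fixed parameters, $f$ is a weighted sum of polynomially many terms of arity at most $r=n2^M$. Each term is $h$ with some variables possibly identified. So each term is non-negative, symmetric and submodular.

*Completeness.* Suppose that a labeling $\mathcal L$ satisfies a $1-\eta$ fraction of the edges. Take $A_w(q)=q_{\mathcal L(w)}$, and write $i=\mathcal L(v)$. Each $a(u,c)$ equals $s_iu_{j_i}$ except with probability at most $\eta+\nu$. By Lemma 5.3(1) and the Lipschitz bound on $\hat h$,
$$f\ge\tfrac32-3(\eta+\nu).$$

*Soundness.* Suppose that no labeling satisfies more than an $\eta$ fraction of the edges, and fix any solution. Let $A_v=\mathbb E_wA_{vw}$. Call $v$ *bad* if $\operatorname{Inf}_i^{\le D}(A_v)>\tau$ for some $i$.

Label each bad $v$ with such an $i$. Label each $w$ with a random element of $\{i':\operatorname{Inf}_{i'}^{\le D}(A_w)\ge\tau/2\}$, if this set is non-empty. The set has at most $2D/\tau$ elements. By convexity of influences, it contains $\pi_{vw}(i)$ for at least a $\tau/2$ fraction of the edges at a bad $v$. It follows that $\Pr[v\text{ is bad}]\le4D\eta/\tau^2$.

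Now fix a vertex $v$ that is not bad. Let $P$ be the part of $\mathrm T_{1-\nu}A_v$ of degree at most $D$, and put
$$x(u)=\mathrm T_{1-\nu}A_v(q(u)),\qquad y(u)=P(q(u)).$$
Given the choices in step 2, $\bar a(u)$ is an average of $n$ independent signs with mean $x(u)$. So $\mathbb E|\bar a(u)-x(u)|\le n^{-1/2}$. Since $q(u)$ is uniform, we also have $\mathbb E|x(u)-y(u)|\le(1-\nu)^D$.

It remains to bound $\omega(y)$. Let $I_i=\operatorname{Inf}_i^{\le D}(P)$, so that $I_i\le\tau$ and $\sum_iI_i\le D$. Fix $u$ and the indices $j_i$. The vector $q(u^j)$ is $q(u)$ with the coordinates in $\{i:j_i=j\}$ flipped. Thus $y(u)-y(u^j)$ is a polynomial of degree at most $D$ in the uniform vector $q(u)$. Its second moment is at most $4\sum_{i:j_i=j}I_i$. By Bonami's lemma,
$$\mathbb E\sum_j\big(y(u)-y(u^j)\big)^4\le16\cdot9^D\sum_{i,i'}I_iI_{i'}\Pr[j_i=j_{i'}]\le16\cdot9^D\Big(\tau D+\frac{D^2}M\Big)=:\zeta.$$
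Hence $\mathbb E\,\omega(y)\le\zeta^{1/4}$. Lemma 5.3(2) now yields
$$f\le1+\tfrac32n^{-1/2}+(1-\nu)^D+2\zeta^{1/8}+\frac{6D\eta}{\tau^2}.$$

Choose $\nu$ and $n$ first, then $D$, then $\tau$ and $M$, and finally $\eta$. The completeness can be made arbitrarily close to $\frac32$, and the soundness arbitrarily close to $1$. ∎

## 6 Submodular Polynomials

In this section we prove Theorem 6.1. Our assumption is the usual hardness of sparse parity with noise [Fei02, Ale03, ABW10]. Known polynomial-time algorithms need on the order of $n^{k/2}$ equations; see [BHLM25].

**Assumption 6.2.** There are an even $k\ge10$ and a rational $\nu\in(0,\frac12)$ with the following property. Sample $m=n^4$ independent uniform $k$-subsets $e\subseteq[n]$, each with a label $b_e\in\{\pm1\}$. No randomized polynomial-time algorithm distinguishes the following two cases with constant advantage.

- *Null:* the labels are independent and uniform.
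- *Planted:* $\chi\in\{\pm1\}^n$ is uniform, and each label is $\prod_{u\in e}\chi_u$, flipped independently with probability $\nu$.

The idea is to use the equations to write down a version of the hard function of [FMV11] without knowing its hidden partition.

*Proof of Theorem 6.1.* For $x\in[-1,1]^n$, put
$$p(x)=\frac1{(1-2\nu)m}\sum_eb_e\prod_{u\in e}x_u,\qquad t=\frac{\langle x,\chi\rangle}n,$$
where we set $\chi=0$ in the null case. Let $\zeta=n^{-1/4}$. We claim that, with high probability, for all $x$ and all $u\ne v$,
$$p=t^k\pm O(\zeta),\qquad n\,\partial_up=k\chi_ut^{k-1}\pm O(\zeta),\qquad n^2\partial_u\partial_vp=k(k-1)\chi_u\chi_vt^{k-2}\pm O(\zeta).\tag{6.1}$$

The expectations of the three left sides satisfy these identities with error $O(1/n)$. The deviations from the expectations are multilinear in $x$, so they are largest at a vertex of the cube. At a fixed vertex, each left side is an average of $m$ independent variables whose magnitude and variance are $O(n^2)$. By Bernstein's inequality, it deviates by more than $\zeta$ with probability $\exp(-\Omega(n^{3/2}))$. A union bound proves (6.1).

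Next we choose a univariate polynomial. Let $\alpha=1-2/k$, and expand $s^{-\alpha}=\sum_{i\ge0}c_i(1-s)^i$ on $(0,1]$. The coefficients $c_i$ are positive and decreasing. Let $q$ be the sum of the terms with $i\le N$. Then
$$0\le s^{-\alpha}-q(s)\le(1-s)^{N+1}s^{-\alpha}.$$
There is a polynomial $P$ of degree $N+1$, with $P(0)=0$, such that $\psi(t)=P(t^k)$ satisfies $\psi''(t)=2t^{k-2}q(t^k)$. On $[-1,1]$ we then have
$$2\big(1-(1-t^k)^{N+1}\big)\le\psi''(t)\le2.$$
In particular, $\psi\ge0$, and
$$\psi(1)=\int_0^1(1-t)\psi''(t)\,dt\ge1-2\int_0^\infty e^{-Nt^k}dt\ge1-2N^{-1/k}.$$

Fix $N$. Let $\epsilon_n=\Theta(n^{-1/8})$ be rational, and define
$$f(x)=(1+\epsilon_n)\Big(1-\Big(\frac1n\sum_ux_u\Big)^2\Big)+P(p(x))+\epsilon_n.$$
By (6.1) and the chain rule, for $u\ne v$ and large $n$,
$$n^2\partial_u\partial_vf=-2(1+\epsilon_n)+\chi_u\chi_v\psi''(t)\pm O(\zeta)\le0.$$
Similarly, $f\ge\epsilon_n+\psi(t)-O(\zeta)\ge0$. So the restriction of $f$ to $\{\pm1\}^n$ is non-negative and submodular. It has degree at most $k(N+1)$, and its multilinear expansion can be computed in polynomial time.

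In the null case, $\max f\le1+o(1)$. In the planted case, $f(\chi)\ge2-2N^{-1/k}-o(1)$ with high probability. If $N^{-1/k}\le\frac14$, then the ratio of these two values is at most $\frac12+N^{-1/k}+o(1)$. Repeating a $(\frac12+2N^{-1/k})$-approximation algorithm and evaluating its outputs would therefore distinguish the two cases. Take $N=\lfloor r/k\rfloor-1$. ∎

## 7 Open Problems

The table summarizes the bounds as they now stand.

| Problem | Approximability | Inapproximability | Assumption |
|---|---|---|---|
| `USM`, value oracle | $1/2$ [BFNS12] | $1/2+\epsilon$ [FMV11] | none |
| `PolynomialUSM`$(r)$ | $1/2$ [BFNS12] | $1/2+r^{-\Omega(1)}$ (Theorem 6.1) | Assumption 6.2 |
| `ExplicitUSM`$(r)$ | $1/2+\Omega((\log\log r)^{-3})$ (Theorem 4.1) | $2/3+\epsilon$ for large $r$ (Theorem 5.1) | UGC |

### 7.1 Approximability

Can the advantage in Theorem 4.1 be made independent of $r$? Sections 4.2 and 4.3 are dimension-free. The arity enters only through the number of steps in Section 4.4. General approximately linear maps do lose a logarithmic factor in such arguments [KP79], so a better bound would have to use submodularity again at that point.

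### 7.2 Inapproximability

Can the bound $2/3$ be lowered to $1/2$? By Lemma 4.6, a term witnessing this must be nearly quadratic, while its behavior on Gaussian inputs must still differ from its behavior on the intended solutions. It would also be interesting to prove Theorem 6.1 under a worst-case assumption, and to extend it to other symmetry gaps.

## References

- [ABW10] B. Applebaum, B. Barak, A. Wigderson. Public-key cryptography from different assumptions. STOC 2010.
- [AL26] V. Aggarwal, Y. Lu. Geometry-dependent online and offline approximation for non-monotone DR-submodular maximization. arXiv:2610.00545.
- [Ale03] M. Alekhnovich. More on average case vs approximation complexity. FOCS 2003.
- [Aus10] P. Austrin. Improved inapproximability for submodular maximization. APPROX 2010. arXiv:1004.3777.
- [BF22] K. Bodek, M. Feldman. Maximizing sums of non-monotone submodular and linear functions: understanding the unconstrained case. arXiv:2204.03412.
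- [BFNS12] N. Buchbinder, M. Feldman, J. Naor, R. Schwartz. A tight linear time (1/2)-approximation for unconstrained submodular maximization. FOCS 2012.
- [BHLM25] A. Basu, J.-T. Hsieh, A. D. Lin, P. Manohar. Solving random planted CSPs below the $n^{k/2}$ threshold. arXiv:2507.10833.
- [CCK13] V. Chernozhukov, D. Chetverikov, K. Kato. Gaussian approximations and multiplier bootstrap for maxima of sums of high-dimensional random vectors. Ann. Statist., 2013.
- [CW04] M. Charikar, A. Wirth. Maximizing quadratic programs: extending Grothendieck's inequality. FOCS 2004.
- [Du26] D. Du. Concave roofs and downward recovery for DR-submodular polynomial maximization. arXiv:2610.04027.
- [DV12] S. Dobzinski, J. Vondrák. From query complexity to computational complexity. STOC 2012.
- [Fei02] U. Feige. Relations between average case complexity and approximation complexity. STOC 2002.
- [FK26] M. Feldman, A. Kuhnle. Stronger hardness for submodular maximization subject to a matroid constraint. arXiv:2610.07387.
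- [FL06] U. Feige, M. Langberg. The RPR² rounding technique for semidefinite programs. J. Algorithms, 2006.
- [FMV11] U. Feige, V. Mirrokni, J. Vondrák. Maximizing non-monotone submodular functions. SIAM J. Comput., 2011.
- [GV11] S. Oveis Gharan, J. Vondrák. Submodular maximization by simulated annealing. SODA 2011.
- [GW95] M. Goemans, D. Williamson. Improved approximation algorithms for maximum cut and satisfiability problems using semidefinite programming. J. ACM, 1995.
- [Hås08] J. Håstad. Every 2-CSP allows nontrivial approximation. Comput. Complexity, 2008.
- [Kho02] S. Khot. On the power of unique 2-prover 1-round games. STOC 2002.
- [KKMO07] S. Khot, G. Kindler, E. Mossel, R. O'Donnell. Optimal inapproximability results for MAX-CUT and other 2-variable CSPs? SIAM J. Comput., 2007.
- [KP79] N. Kalton, N. Peck. Twisted sums of sequence spaces and the three space problem. Trans. AMS, 1979.
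- [Mül01] A. Müller. Stochastic ordering of multivariate normal distributions. Ann. Inst. Statist. Math., 2001.
- [O'D14] R. O'Donnell. *Analysis of Boolean Functions.* Cambridge University Press, 2014.
- [Ope26] OpenAI. The Unique Games Theorem. Preprint, github.com/openai/math, 2026.
- [Qi22] B. Qi. On maximizing sums of non-monotone submodular and linear functions. arXiv:2205.15874.
- [Rag08] P. Raghavendra. Optimal algorithms and inapproximability results for every CSP? STOC 2008.
- [Tre98] L. Trevisan. Parallel approximation algorithms by positive linear programming. Algorithmica, 1998.
- [Von13] J. Vondrák. Symmetry and approximability of submodular maximization problems. SIAM J. Comput., 2013.

## A Prior Work

**Linear Programming Rounding.** The map $p\mapsto\frac14+\frac p2$ is Trevisan's rounding for directed cuts [Tre98]. The potential $\Psi$ is a continuous form of the double greedy potential of [BFNS12]. Aggarwal and Lu [AL26, Lemma 4.1] give a different oblivious map that also attains $1/2$ for general functions. They and Du [Du26] also study the rounding of concave relaxations for low-degree submodular polynomials. What we need beyond the factor $1/2$ is the explicit slack in Lemma 4.4, from which Lemma 4.6 follows.

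**Semidefinite Programming.** Raghavendra [Rag08] showed that, under the UGC, the basic relaxation is optimal for each fixed family of terms. His theorem does not say what factor the relaxation achieves. Small Gaussian perturbations of a random assignment were used for quadratic objectives in [FL06, CW04, Hås08]. Comparing a Gaussian with one that has the empirical covariance follows the multiplier method of [CCK13].

**Inapproximability.** The composition with Unique Games and the decoding in Section 5.2 follow [KKMO07]. Austrin's terms [Aus10] are found by computer and rely on pairwise independent distributions. Ours are explicit, and their local distributions are strongly correlated. The function in Section 6 adapts the oracle construction of [FMV11]. Dobzinski and Vondrák [DV12] made that construction computational by a different route, using list-decodable codes.
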